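\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{cor}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\de}{\partial}
\newcommand{\gd}{\delta}
\newcommand{\gep}{\epsilon}
\newcommand{\Oi}{O_\infty}
\newcommand{\li}{\langle}
\newcommand{\ri}{\rangle}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Sharp Curvature Decay and Rigidity on Asymptotically Locally Euclidean Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the sharp rate at which an asymptotically locally Euclidean (ALE) metric decays, given the decay of its Ricci tensor or of the divergence of its curvature. We then prove that a connected manifold of dimension $n\geq 4$ with harmonic curvature and an ALE end is Ricci-flat or locally conformally flat. As a consequence, a complete ALE manifold with harmonic curvature has nonnegative mass, and the mass vanishes exactly in the Ricci-flat case.
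\end{abstract}

Throughout, $(M,g)$ is a connected Riemannian manifold of dimension $n\geq4$, with curvature tensor $Rm$, Ricci tensor $Rc$, scalar curvature $R$ and Weyl tensor $W$. We put $(\gd Rm)_{jkl}=\nabla^iR_{ijkl}$ and call $g$ \emph{harmonic} if $\gd Rm=0$. Outside a ball in $\R^n$, we write $r=|x|$, and $f=\Oi(\phi)$ means that $\de^kf=O(r^{-k}\phi)$ for every $k\geq0$.

\begin{defn}
An end of $M$ is ALE of order $\tau>0$ if it has a chart onto $(\R^n\setminus B_{r_0})/\Gamma$ in which $g_{ij}-\gd_{ij}=\Oi(r^{-\tau})$. Here $\Gamma\subset O(n)$ is finite and acts freely on $\Sp^{n-1}$. The end is ALE of order $0$ if instead $\de^k(g_{ij}-\gd_{ij})=o(r^{-k})$ for every $k\geq0$. Its optimal order is the largest order attained by a chart. A complete noncompact manifold is ALE if the complement of a compact set is a finite union of ALE ends.
\end{defn}

Ricci-flat ALE ends have order $n$, by the work of Bando-Kasue-Nakajima \cite{BKN}, Cheeger-Tian \cite{CT}, Kr\"oncke-Szab\'o \cite{KS} and Wang-Yin \cite{WY}. For general metrics, S.~Chen \cite[Theorem 1]{Chen} considered complete ALE manifolds of order $0$ with $|Rm|\in L^{n/2}$ and finite Sobolev constant. She obtained order $\min\{s,n-2\}$ from $\gd Rm=\Oi(r^{-s-3})$, with an arbitrarily small loss at $s=n-2$, and order $n-2$ from $Rc=\Oi(r^{-n})$. She also proved \cite[Theorem 2]{Chen} that scalar flat K\"ahler, harmonic and (anti-)self-dual metrics with these two finiteness properties have order $n-2$, improving on Tian-Viaclovsky \cite{TV}. Ache-Viaclovsky \cite{AV} extended the order $n-2$ to all scalar flat ALE solutions of $\Delta Rc=Rm*Rm$. Recently You \cite{You} showed, for harmonic and (anti-)self-dual metrics in dimension 4, that the $r^{-2}$ term of the metric consists of a mass part and a Weyl part.

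Our first result concerns metrics that need not solve any equation. For $s,p>0$ set
$$\phi_{s,p}(r)=\begin{cases} r^{-\min\{s,p\}} & \text{if } s\neq p,\\ r^{-p}\ln r & \text{if } s=p.\end{cases}$$

\begin{thm}\label{t:decay}
Consider an ALE end of order $0$, and let $s>0$.

(a) If $\gd Rm=\Oi(r^{-s-3})$, then
$$Rc=\Oi(r^{-2}\phi_{s,n-2}),\qquad W=\Oi(r^{-2}\phi_{s,n}),$$
and there is a chart in which $g-\gd=\Oi(\phi_{s,n-2})$.

(b) If $Rc=\Oi(r^{-s-2})$, then there is a chart in which $g-\gd=\Oi(\phi_{s,n})$.
\end{thm}

Thus the Ricci tensor controls the metric up to order $n$, two orders beyond \cite{Chen}. Under the hypothesis on $\gd Rm$, the Weyl tensor gains the same two orders. Completeness, integrability of the curvature and the Sobolev inequality are not assumed.

For harmonic metrics, the order $n-2$ is attained by the Schwarzschild metric. Our main result explains this: all harmonic ALE metrics belong to the two obvious families.

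\begin{thm}\label{t:rigid}
If $(M,g)$ is harmonic and has an ALE end of order $0$, then $Rc\equiv0$ or $W\equiv0$ on $M$.
\end{thm}

No smallness is assumed, in contrast with the gap theorems of Kim \cite{Kim} and Fu-Xiao \cite{FX}. Without the ALE end the conclusion fails, as shown by products of spheres and by the examples of Derdzi\'nski \cite{Der}. For complete manifolds we obtain the optimal order and the sign of the ADM mass \cite{Bartnik}.

\begin{cor}\label{c:complete}
Let $(M,g)$ be a complete harmonic ALE manifold of order $0$ which is not flat. Then exactly one of the following holds.

(a) The metric is locally conformally flat. Every end has a chart in which $g=U^{\frac4{n-2}}\gd$, where $U=1+Ar^{2-n}+O(r^{1-n})$ is a harmonic function and $A>0$. In particular, every end has positive mass and optimal order $n-2$.

(b) The metric is Ricci-flat. There is one end, its mass is zero, and its optimal order is an integer $\geq n$.
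\end{cor}

The corollary applies to all non-flat manifolds in \cite[Theorem 2(b)]{Chen}. It has no analogue for scalar flat K\"ahler or anti-self-dual metrics. These can have negative mass \cite{LeB}, or zero mass without being Ricci-flat \cite{HL}. For those two classes the order $n-2$ is already optimal, and we do not study them further.

Here is an outline of the proofs. We treat the Bianchi identities for $W$ and for the trace-free Ricci tensor as two separate first order systems. On $\R^n\setminus\{0\}$, their decaying homogeneous solutions have degree at most $-n-2$ and $-n$, respectively. A rescaling argument then gives Theorem~\ref{t:decay}.

For a harmonic metric, $S=Rc$ is a Codazzi tensor. As observed by Bourguignon \cite{Bou} and Derdzi\'nski-Shen \cite{DS}, this imposes an algebraic condition on the curvature, namely
\begin{equation}\label{e:comm}
W(X,Y,U,SZ)+W(Y,Z,U,SX)+W(Z,X,U,SY)=0.
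\end{equation}
If neither $Rc$ nor $W$ vanishes identically, both have nonzero leading terms at infinity, and these satisfy (\ref{e:comm}) too. Theorem~\ref{t:rigid} is thereby reduced to the following statement, which is the main part of the paper.

\begin{prop}\label{p:flat}
On $\R^n\setminus\{0\}$, let $S$ be a real trace-free Codazzi tensor, and let $W$ be a real field of algebraic Weyl tensors satisfying the second Bianchi identity. Suppose that both are homogeneous of negative degree and that (\ref{e:comm}) holds. Then $S=0$ or $W=0$.
\end{prop}

To prove it, we study the poles of $S$ and $W$ along the complex cone $x\cdot x=0$. This gives a Pell equation for the two degrees, which has no solution when $n=4$. For $n\geq5$ it does have solutions. In that case we show that $S$ comes from an isoparametric function on $\Sp^{n-1}$, and we reach a contradiction at a non-focal critical point of this function.

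The next result shows that the exponents and logarithms in Theorem~\ref{t:decay} are needed.

\begin{prop}\label{p:sharp}
For every $s>0$, there is an end as in Theorem~\ref{t:decay}(a) on which $|Rc|$ is not $o(r^{-2}\phi_{s,n-2})$. For $0<s\leq2n$, there is an end as in Theorem~\ref{t:decay}(b) on which $|W|$ is not $o(r^{-2}\phi_{s,n})$.
\end{prop}

In even dimensions, Calabi's Ricci-flat metrics \cite{Calabi} serve as the second example for all $s>n$.

Section~\ref{s:prelim} contains the analytic lemmas, and Section~\ref{s:ex} the examples. Proposition~\ref{p:flat} is proved in Section~\ref{s:alg}, the two theorems in Section~\ref{s:thm}, and Corollary~\ref{c:complete} in Section~\ref{s:cor}.

\section{Preliminaries}\label{s:prelim}

We work on the cover $\{r\geq r_0\}\subset\R^n$ of an end. In a chart of order $0$, it makes no difference whether $\Oi$ is defined by partial or by covariant derivatives. We write $\Delta_0$ for the Euclidean Laplacian and
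$$q=x\cdot x,\qquad \nu=\frac{n-2}2 .$$
The homogeneous harmonic functions of negative degree are the functions $Pq^{-\nu-k}$, where $P$ is a homogeneous harmonic polynomial of degree $k$. The following expansion is classical; see \cite{Meyers}.

\begin{lemma}\label{l:laplace}
Let $0<\alpha<\beta$. Suppose $f=O(r^{-\alpha})$ and $\Delta_0f=\Oi(r^{-\beta-2})$. Then $f$ is a finite sum of homogeneous harmonic functions with degrees in $(-\beta,-\alpha]$, plus a remainder. The remainder is $\Oi(r^{-\beta})$ if $\beta\notin\mathbb Z$, and $\Oi(r^{-\beta}\ln r)$ if $\beta\in\mathbb Z$.
\end{lemma}

A tensor field $T$ is of \emph{Ricci type} if it is a trace-free symmetric 2-tensor. It is of \emph{Weyl type} if it is a trace-free algebraic curvature tensor. In the two cases we put
$$(dT)_{ijk}=\nabla_iT_{jk}-\nabla_jT_{ik},\qquad
(dT)_{pijkl}=\nabla_pT_{ijkl}+\nabla_iT_{jpkl}+\nabla_jT_{pikl}.$$
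Since $T$ is trace-free, its divergence is a trace of $dT$. Taking the divergence of $dT$ therefore gives
\begin{equation}\label{e:weitz}
\Delta T=Rm*T+g*\nabla dT .
\end{equation}
Let $Rc^\circ$ be the trace-free Ricci tensor. By the second Bianchi identity, $dR$, $dRc^\circ$ and $dW$ are linear algebraic expressions in $\gd Rm$.

For a symmetric 2-tensor $E$ on a domain in $\R^n$, put
$$\mathcal R(E)_{ijkl}=\de_i\de_kE_{jl}+\de_j\de_lE_{ik}-\de_i\de_lE_{jk}-\de_j\de_kE_{il}.$$
The linearized curvature of $\gd+E$ is $-\frac12\mathcal R(E)$.

\begin{lemma}\label{l:homog}
Let $T\neq0$ be a homogeneous solution of $dT=0$ on Euclidean $\R^n\setminus\{0\}$, of degree $-m<0$.

(a) If $T$ is of Ricci type, then $m=n+k$ with $k\geq0$, and $T=\de^2(Pq^{-\nu-k})$ for a homogeneous harmonic polynomial $P$ of degree $k$.

(b) If $T$ is of Weyl type, then $m=n+\ell$ with $\ell\geq2$, and $T=\mathcal R(E)$ with $E=Hq^{-\nu-\ell}$. Here $H$ is a trace-free symmetric matrix of homogeneous harmonic polynomials of degree $\ell$, and $Hx=0$. Moreover,
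\begin{equation}\label{e:magnetic}
x^iT_{ijkl}=(2-m)(\de_kE_{jl}-\de_lE_{jk}).
\end{equation}
\end{lemma}

\begin{proof}
A nonzero constant tensor times $r^{2-n}$ is never divergence-free. So a nonzero, harmonic, divergence-free homogeneous tensor of negative degree has degree at most $1-n$. By (\ref{e:weitz}) this applies to $T$, and $m\geq n-1\geq3$.

(a) The Codazzi equation and Euler's identity give $\de^2(T(x,x))=(m-1)(m-2)T$. Hence $T(x,x)$ is a nonzero harmonic function of degree $2-m<0$.

(b) Put $B_{jkl}=x^iT_{ijkl}$ and $E'_{jl}=x^kB_{jkl}$. Both are harmonic and divergence-free in $j$. The two Bianchi identities and Euler's identity give
$$\de_iB_{jkl}-\de_jB_{ikl}=(2-m)T_{ijkl},\qquad \de_kE'_{jl}-\de_lE'_{jk}=(3-m)B_{jkl}.$$
Thus $B\neq0$, so $m\geq n$. Then $E'\neq0$, so $m\geq n+1$. Take $E=E'/((m-2)(m-3))$. Finally, $\ell=1$ is impossible: the tensor $\de_iH_{jl}$ would be symmetric in $j,l$ and skew in $i,l$, and so would vanish.
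\end{proof}

Put $N_0=n$ for Ricci type and $N_0=n+2$ for Weyl type. The next lemma uses a standard rescaling argument. It plays the role of the three annulus lemma in \cite{CT,AV}, but needs no gauge.

\begin{lemma}\label{l:decay}
On an ALE end of order $0$, let $T=O(r^{-2})$ be of Ricci or Weyl type. If $dT=\Oi(r^{-\beta-1})$ with $2<\beta<N_0$, then $T=\Oi(r^{-\beta})$.
\end{lemma}

\begin{proof}
By interior estimates for (\ref{e:weitz}), it is enough to show that $T=O(r^{-\beta})$. Suppose not. Let $w_J=\min\{r^\beta,J^{\beta-1}r\}$, and let $w_J|T|$ attain its maximum $\mu_J$ at $x_J$. As $J\to\infty$, we have $\mu_J\to\infty$ and $r_J=|x_J|\to\infty$. The fields $T_J(x)=T(r_Jx)/|T(x_J)|$ satisfy
$$|T_J(x)|\leq\max\{|x|^{-\beta},|x|^{-1}\}.$$
The metrics $g_{ij}(r_Jx)$ converge to $\gd$ in $C^\infty_{loc}(\R^n\setminus\{0\})$. Since $|T(x_J)|\geq\mu_Jr_J^{-\beta}$, we also have $dT_J\to0$ in $C^\infty_{loc}$, where $d$ is taken in these metrics.

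By (\ref{e:weitz}), a subsequence converges to a nonzero Euclidean solution of $dT=0$ with the same bound. The limit is harmonic, so it is a finite sum of homogeneous terms with degrees in $[-\beta,0)$. Each term solves $dT=0$. This contradicts Lemma~\ref{l:homog}.
\end{proof}

We need a version of the construction of coordinates in \cite{BKN} (see also \cite[Appendix A]{ChenLi}) that allows all rates and logarithms.

\begin{lemma}\label{l:coord}
Let $\phi=r^{-\tau}$ or $\phi=r^{-\tau}\ln r$, with $\tau>0$. If $Rm=\Oi(r^{-2}\phi)$ on an ALE end of order $0$, then there is a chart $y$ with $|y|/|x|\to1$ in which $g-\gd=\Oi(\phi)$.
\end{lemma}

\begin{proof}
Take an orthonormal coframe $e=(e^1,\dots,e^n)$ which is parallel along the coordinate rays. Its connection matrix is a family $\omega_r$ of 1-forms on $\Sp^{n-1}$, and $\de_r\omega_r=\Omega(\de_r,\cdot)$, where $\Omega$ is the curvature matrix. The $C^k(\Sp^{n-1})$ norm of the right side is at most $C_kr^{-1}\phi\,(1+\|\omega_r\|_{C^{k-1}})^k$. By induction on $k$, $\omega_r$ converges smoothly as $r\to\infty$, and the limit is flat.

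The sphere is simply connected, so an $r$-independent change of frame makes the limit zero. Integrating from infinity gives $\omega=\Oi(r^{-1}\phi)$ in Cartesian components. Hence
$$e=\Oi(1),\qquad de=\Oi(r^{-1}\phi).$$
A radially parallel orthonormal coframe with limit connection zero is unique up to a constant matrix. Thus $\gamma^*e=\varrho(\gamma)e$ for a representation $\varrho:\Gamma\to O(n)$.

Write $e=f\,dr+\eta_r$, and let $d_S$ be the differential on $\Sp^{n-1}$. Define the $\R^n$-valued function $y$ as follows: $d_Sy$ is the exact part of $\eta_r$, and the spherical mean of $y$ is the integral from $r_0$ to $r$ of the spherical mean of $f$. Then $y$ is $\varrho$-equivariant. We have $e-dy=\tilde f\,dr+\tilde\eta_r$, where $\tilde f$ has mean zero and $\tilde\eta_r$ is coexact. The tangential part of $de$ is $d_S\tilde\eta_r$, and the exact part of $de(\de_r,\cdot)$ is $-d_S\tilde f$. Elliptic estimates on the unit sphere, applied also to the $r$-derivatives, give $e-dy=\Oi(\phi)$. Therefore $g=\sum(dy^i)^2+\Oi(\phi)$.

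Finally, $|y|\leq C|x|$. So every subsequential $C^\infty_{loc}$ limit of $\lambda^{-1}y(\lambda x)$, as $\lambda\to\infty$, is an orthogonal linear map. It follows that $|y|/|x|\to1$ and that $y$ is a diffeomorphism between neighborhoods of infinity. By equivariance it descends to the end.
\end{proof}

\begin{lemma}\label{l:lead}
Let $T\not\equiv0$ be of Ricci or Weyl type, with $dT=0$ on $M$. Suppose $T=O(r^{-2})$ on an ALE end of order $2$. Then $T=T_0+\Oi(r^{-m-\gep})$ for some $\gep>0$, where $T_0$ is a nonzero Euclidean solution of degree $-m$ as in Lemma~\ref{l:homog}.
\end{lemma}

\begin{proof}
We use strong unique continuation \cite[Theorem 17.2.6]{Hor} in the following form. Let $a^{ij}$ be Lipschitz and positive definite on a connected open set. If $|a^{ij}\de_i\de_jf|\leq C(|f|+|\de f|)$ and $f$ vanishes to infinite order at a point, then $f\equiv0$. This holds for vector-valued $f$, since the Carleman estimates for the components can be added.

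By (\ref{e:weitz}), the components of $T$ satisfy
$$g^{ij}\de_i\de_jT=\Oi(r^{-3})*\de T+\Oi(r^{-4})*T.$$
The Kelvin transform $f(y)=|y|^{2-n}T(y/|y|^2)$ therefore satisfies an inequality of the above kind, with $a^{ij}=\gd^{ij}+O(|y|^2)$ and $\de a^{ij}=O(|y|)$. If $T$ decayed faster than every power of $r$, so would its derivatives. Then $T$ would vanish near infinity, and hence on $M$.

So $m=\sup\{\alpha:T=O(r^{-\alpha})\}$ is finite. For small $\gep>0$ we have $T=\Oi(r^{-m+\gep})$ and $\Delta_0T=\Oi(r^{-m-4+\gep})$. Lemma~\ref{l:laplace}, with $\alpha=m-\gep$ and $\beta=m+\gep$, gives the expansion, and $T_0\neq0$ by the definition of $m$. The leading terms of the equations $\tr T=0$ and $dT=0$ are the Euclidean equations for $T_0$.
\end{proof}

\section{Metrics with the optimal decay}\label{s:ex}

\begin{proof}[Proof of Proposition~\ref{p:sharp}]
For the first example, take $g=U^{\frac4{n-2}}\gd$ with $U=1+\phi_{s,n-2}$. In all cases $\Delta_0U=\Oi(r^{-s-2})$, so $R=\Oi(r^{-s-2})$. The Cotton tensor vanishes, so $\gd Rm$ is linear in $dR$ and is $\Oi(r^{-s-3})$. On the other hand, $|Rc^\circ|$ is comparable to $|U''-U'/r|$, and hence to $r^{-2}\phi_{s,n-2}$.

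For the second, fix a nonzero constant Weyl tensor $w$. Put $\phi=\phi_{s,n}$ and
$$g=\gd+h,\qquad h_{jl}=r^{-2}\phi(r)\,w_{ijkl}x^ix^k .$$
The tensor $h$ is trace-free and divergence-free, and $hx=0$. With $D=r\de_r$, we have
$$r^2\Delta_0h=(D-2)(D+n)h,\qquad \mathcal R(h)(x,\cdot,x,\cdot)=D(D+1)h .$$
Since $s\leq2n$, it follows that $Rc=-\frac12\Delta_0h+\Oi(r^{-2}\phi^2)=\Oi(r^{-s-2})$. Also
$$W(x,\cdot,x,\cdot)=-\frac{(n-3)D^2+2n}{2(n-2)}\,h+O(\phi^2),$$
which is not $o(\phi)$.
\end{proof}

\section{Algebraic rigidity for curvature tensors}\label{s:alg}

In this section the metric is Euclidean, and we extend it complex bilinearly to $\C^n$. A unit vector is a vector with $\li e,e\ri=1$. An eigenvalue is simple if its algebraic multiplicity is one; for a symmetric matrix it then has a unit eigenvector. For a vector $v$ and symmetric 2-tensors $h,h'$, we put
\begin{align*}
(v\wedge h)(X,Y,Z)&=\li v,Y\ri h(X,Z)-\li v,Z\ri h(X,Y),\\
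(h\odot h')_{ijkl}&=h_{ik}h'_{jl}+h_{jl}h'_{ik}-h_{il}h'_{jk}-h_{jk}h'_{il}.
\end{align*}
Thus $(h\odot\gd)(v,\cdot,\cdot,\cdot)=v\wedge h+hv\wedge\gd$. We also write $W_e=W(e,\cdot,e,\cdot)$.

For real tensors, the first assertion below is a case of the theorem of Derdzi\'nski-Shen \cite{DS}.

\begin{lemma}\label{l:simple}
Let $S$ and $W$ be holomorphic fields of Ricci and Weyl type satisfying (\ref{e:comm}). Let $e$ be a unit eigenvector field for a simple eigenvalue of $S$. For $X,Y,Z\perp e$ and any $U$,
\begin{align}
W(e,X,Y,Z)&=0,\label{e:even}\\
(\de_UW)(e,X,Y,Z)&=-W(\de_Ue,X,Y,Z)+(\de_Ue\wedge W_e)(X,Y,Z).\label{e:deriv}
\end{align}
\end{lemma}

\begin{proof}
By the first Bianchi identity, adding a multiple of $\gd$ to $S$ does not affect (\ref{e:comm}). So we may assume that $Se=0$, and then $S$ is invertible on $e^\perp$. Taking $Z=e$ in (\ref{e:comm}) shows that $W(e,Y,SU,SX)$ is symmetric in $X,Y$. It is also skew in $U,X$, so it vanishes. This proves (\ref{e:even}). Differentiating it, and using $\li\de_UY,e\ri=-\li Y,\de_Ue\ri$ for fields $Y\perp e$, gives (\ref{e:deriv}).
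\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:flat}]
Suppose that $S$ and $W$ are both nonzero. By Lemma~\ref{l:homog},
$$S=\de^2(Pq^{-a}),\qquad W=\mathcal R(Hq^{-c}),\qquad a=\nu+k,\quad c=\nu+\ell,\quad \ell\geq2 .$$
The degree of $W$ is $-m$, where $m=n+\ell$. Both fields, and all the equations, extend holomorphically to $\{q\neq0\}\subset\C^n$. The choice of a branch of $q^{1/2}$ only affects overall signs. The reality of $P$ and $H$ will be used in Steps 2 and 5.

\medskip
\emph{Step 1. The limit at the null cone.}

Choose complex linear coordinates $(z,w,y)\in\C\times\C\times\C^{n-2}$ with $q=zw+y\cdot y$. The map $\iota(\xi)=(1,-\xi\cdot\xi,\xi)$ gives an affine chart of the projective quadric $Q=\{q=0\}$. Put $h=\iota^*H$. This is a trace-free symmetric tensor on $\C^{n-2}$, and it represents the restriction of $H(x)$ to $x^\perp$. Call $\xi$ \emph{good} if $P(\iota(\xi))\neq0$ and $h(\xi)\neq0$.

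The good points form a dense open set. Indeed, a nonzero harmonic polynomial is not divisible by $q$. This applies to $P$ and to $q^{c+2}W$, which equals $4c(c+1)(x\otimes x)\odot H$ on the cone. If $h$ vanished identically, then at each null $x$ we could write $H=x\otimes\eta+\eta\otimes x$, and this product would be zero.

The orthogonal maps $(z,w,y)\mapsto(z,\,w-2\xi\cdot y-z\,\xi\cdot\xi,\,y+z\xi)$ act on the chart by translations. So in computations at a good point we may take $\xi=0$, and we normalize $P(\iota(0))=1$. We use the rescaling of Penrose's plane wave limit \cite{Pen}:
$$D_\gep(z,w,y)=(z,\gep^2w,\gep y),\qquad P_\gep=P\circ D_\gep,\qquad H_\gep=\gep^{-2}D_\gep^*H .$$
The map $D_\gep$ is $\gep$ times an orthogonal map. Hence the fields $S_\gep,W_\gep$ built from $P_\gep,H_\gep$ are constant multiples of $D_\gep^*S,D_\gep^*W$, and they satisfy the same equations.

Near $x_*=(1,1,0)$ these fields are holomorphic in $\gep$, including at $\gep=0$. This is clear for $P_\gep$ and for the components of $H_\gep$ with no index $z$. The other components are determined by $H_\gep x=0$. With $h=h(0)$, the limits are
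$$P_0=z^k,\qquad H_0=z^\ell\,h\Big(dy-\frac yz\,dz,\ dy-\frac yz\,dz\Big).$$

Let $\Pi_0$ be the $(z,w)$-plane and $V_0$ the $y$-space. At $x_*$, the components of $S_0$ and $W_0$ with an odd number of entries in $V_0$ vanish. Differentiation at $x_*$ gives
$$(S_0)_{zz}=\nu(\nu+1),\quad (S_0)_{zw}=\nu a,\quad (S_0)_{ww}=a(a+1),\quad S_0|_{V_0}=-2a\,\gd .$$
For $X,Y\in\Pi_0$ and $A,B\in V_0$ it gives
\begin{equation}\label{e:model}
W_0(X,A,Y,B)=G(X,Y)\,h(A,B),\qquad W_0|_{V_0}=-2c\,h\odot\gd,
\end{equation}
and $W_0(X,Y,A,B)=0$, where
$$G_{zz}=\nu(\nu-1),\qquad G_{zw}=(\nu-1)c,\qquad G_{ww}=c(c+1).$$
Taking $Z=A$ and $U=B$ in (\ref{e:comm}) shows that $G$ commutes with $S_0|_{\Pi_0}$. This means $G_{zz}(S_0)_{ww}=G_{ww}(S_0)_{zz}$, that is,
\begin{equation}\label{e:pell}
(\nu-1)\,a(a+1)=(\nu+1)\,c(c+1).
\end{equation}
For $n=4$ we have $\nu=1$, and this is a contradiction. From now on $n\geq5$.

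By (\ref{e:pell}), the integer $j=a-c=k-\ell$ is positive, and
$$2c(c+1)=(\nu-1)\,j\,(2c+1+j).$$
If $j=1$ then $c=\nu-1$, which is false. So $j\geq2$, and the last equation gives $c>(\nu-1)j$. It also shows that the integer $b=4c+2-(n-4)j$ satisfies
$$b^2=(n-2)^2j^2-4j^2+4.$$
Thus $|b|<(n-2)j$. Since $b$ and $(n-2)j$ have the same parity, $|b|\leq(n-2)j-2$, and squaring gives $j\geq n-2$. We record that
\begin{equation}\label{e:ineq}
2c>(n-4)j,\qquad k\geq\ell+n-2\geq n .
\end{equation}

The eigenvalues of $S_0|_{\Pi_0}$ are $\mu_\pm=2\nu a\pm2\sqrt{a(a+1)\nu(\nu+1)}$. They are distinct, and they differ from $-2a$ because $a\neq\nu$. Consequently, near $\iota(\xi)$ for good $\xi$, the rational matrix $q^{a+1}S/P$ has two simple eigenvalues close to $\mu_\pm$. Let $e_\pm$ be local unit eigenvectors for them, and let $\lambda_\pm$ be the corresponding eigenvalues of $S$. Put $\Pi=\operatorname{span}(e_+,e_-)$ and $V=\Pi^\perp$. The analogous objects for $S_\gep$ near $x_*$ are holomorphic at $\gep=0$, where $\Pi$ and $V$ become $\Pi_0$ and $V_0$ at $x_*$. By (\ref{e:pell}),
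\begin{equation}\label{e:G}
G=-(n-4)j\,\gd+\frac{\nu-1}{\nu+1}\,(S_0+2a\gd)\qquad\text{on }\Pi_0 .
\end{equation}

\medskip
\emph{Step 2. The generic rank of $h$ is at least two.}

Let $X_\gep$ be the projection of $x_*$ to $\Pi_\gep$, and let $A_\gep,B_\gep,C_\gep$ be the projections of $A,B,C\in V_0$ to $V_\gep$. By (\ref{e:even}), $W_\gep(X_\gep,A_\gep,B_\gep,C_\gep)=0$ at $x_*$. We differentiate this at $\gep=0$.

By (\ref{e:magnetic}), the derivative of $W_\gep$ contributes $(2-m)(\de_BH_{AC}-\de_CH_{AB})$, evaluated at $\iota(0)$. By (\ref{e:model}), the derivatives of the four vectors contribute terms of the form $\eta\wedge h+\eta'\wedge\gd$. Since $\de_A\de_B\iota=-2\li A,B\ri\de_w$, replacing $H$ by $h$ only changes $\eta'$. So at every good point there are vectors $\eta,\eta'$ with
\begin{equation}\label{e:codazzi}
\de_Bh_{AC}-\de_Ch_{AB}=(\eta\wedge h+\eta'\wedge\gd)(A,B,C).
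\end{equation}

Suppose that $h$ has rank at most one everywhere. Near a good point, $h=\zeta\otimes\zeta$ for a holomorphic vector field $\zeta\neq0$, which is null because $\tr h=0$. For generic $[x]\in Q$, let $L_x$ be the orthogonal complement in $\C^n$ of the kernel of $H(x)|_{x^\perp}$. This is the isotropic plane spanned by $\iota$ and $d\iota(\zeta)$. It depends rationally on $x$. Since $H$ has real coefficients, $L_{\bar x}=\overline{L_x}$. We show that this is impossible.

\emph{Case 1. $n=5$.} The isotropic planes in $\C^5$ are parametrized by the projective space of spinors $\mathbb P(\C^4)$. Since $Spin(5)=Sp(2)$, conjugation is induced by an antilinear map $J$ of $\C^4$ with $J^2=-1$. The ring $\C[x]/(q)$ is factorial. So $x\mapsto L_x$ is represented by a $4$-tuple $\psi$ of coprime homogeneous elements, which is unique up to a constant. The map $x\mapsto J\psi(\bar x)$ is another such representative. Thus $J\psi(\bar x)=\lambda\psi(x)$ for a constant $\lambda$. Applying this twice gives $|\lambda|^2=-1$, a contradiction.

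\emph{Case 2. $n\geq6$.} In (\ref{e:codazzi}), take $A,B\perp\zeta$ and fix $C$ with $\li\zeta,C\ri=1$. Then
$$\li\de_B\zeta,A\ri=\li\eta',B\ri\li A,C\ri-\li\eta',C\ri\li A,B\ri .$$
The choice $A=\zeta$ gives $\li\eta',B\ri=0$. Hence $\li\de_B\zeta,A\ri=\chi\li A,B\ri$ on $\zeta^\perp$, for a holomorphic function $\chi$. As this is symmetric, the distribution $\zeta^\perp$ is integrable.

Put $f=d\iota(\zeta)-\chi\iota\in L$. For $B\perp\zeta$, the vector $\de_Bf$ is orthogonal to $L^\perp=\C\iota+d\iota(\zeta^\perp)$, so it lies in $L$. Along a leaf we can therefore write $df=\alpha f+\beta\iota$ with 1-forms $\alpha,\beta$. Differentiating gives $\beta\wedge d\iota\equiv0$ modulo $L$. On the leaf, $d\iota$ has rank $n-4\geq2$ modulo $L$, so $\beta=0$. Thus $[f]\in Q$ is constant along the leaf, and the leaf is an open subset of the irreducible hypersurface $Q\cap f^\perp$.

Consider the set of $[f]\in Q$ for which $Q\cap f^\perp$ is tangent to the distribution $L^\perp$. It is algebraic, infinite and invariant under conjugation. So it contains an irreducible curve $\Sigma$ and its conjugate. Only one leaf passes through a general point $[x]\in Q$, so $x^\perp$ meets $\Sigma\cup\bar\Sigma$ in at most one point. The quadric $Q$ is homogeneous, so this intersection is transverse for general $x$, by Kleiman's theorem. Hence $\Sigma\cup\bar\Sigma$ has degree one. Then $\Sigma$ is a line in $Q$ which is invariant under conjugation. This gives a nonzero real null vector, a contradiction.

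\medskip
\emph{Step 3. The plane field $\Pi$ is integrable.}

From now on $\xi$ ranges over a small ball of good points at which $h$ has rank at least two. Let $v$ be the $V$-component of $(\de_{e_+}S)e_-=(\de_{e_-}S)e_+$. Differentiating $Se_\pm=\lambda_\pm e_\pm$ shows that the $V$-component of $\de_{e_\mp}e_\pm$ is $v_\pm=(\lambda_\pm-S)^{-1}v$. So it suffices to prove that $v=0$.

For $A,B,C\in V$, the second Bianchi identity reads
$$(\de_{e_+}W)(e_-,A,B,C)-(\de_{e_-}W)(e_+,A,B,C)+(\de_AW)(e_+,e_-,B,C)=0 .$$
We expand each term by (\ref{e:deriv}). The last one vanishes, by (\ref{e:even}) for $e_-$. The first two give, on $V$,
\begin{equation}\label{e:v}
W(v_+-v_-,\cdot,\cdot,\cdot)+v_-\wedge W_{e_-}-v_+\wedge W_{e_+}=0 .
\end{equation}

Apply this to $(S_\gep,W_\gep)$ at $x_*$. If $v$ is not identically zero as a function of $\gep$, let $v_0\in V_0$ be its first nonzero Taylor coefficient. Take the lowest order term of (\ref{e:v}), insert (\ref{e:model}) and (\ref{e:G}), and divide by $(\mu_-+2a)^{-1}-(\mu_++2a)^{-1}\neq0$. The result is
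$$\big(2c-(n-4)j\big)\,v_0\wedge h+2c\;hv_0\wedge\gd=0 .$$
The trace over the first and third arguments is $(n-4)(2c+j)\,hv_0=0$. So $hv_0=0$, and then $v_0\wedge h=0$ by (\ref{e:ineq}). This forces $h$ to have rank at most one, contrary to the choice of $\xi$. Hence $v=0$.

\medskip
\emph{Step 4. The position vector lies in $\Pi$.}

Use the coordinates $z$, $\xi=y/z$ and $\rho=q/z^2$. In these, the position vector is $z\de_z$, and $D_\gep x_*$ is the point $z=1$, $\xi=0$, $\rho=\gep^2$. By Step 3 and homogeneity, $\Pi$ is integrable for $\xi$ in our ball and small $\rho\neq0$.

The plane $\Pi_\gep$ at $x_*$ is given by $dy=O(\gep)\,dz+O(\gep)\,dw$. So its image $\Pi$ under $D_\gep$ is given by $d\xi=O(\rho)\,dz+O(1)\,d\rho$. These bounds are locally uniform in $\xi$. Since $\Pi$ is invariant under dilations, it is spanned by two fields
$$z\de_z+\alpha(\xi,\rho)\cdot\de_\xi,\qquad \de_\rho+\beta(\xi,\rho)\cdot\de_\xi .$$
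The functions $\alpha$ and $\beta$ are bounded, so they extend holomorphically across $\rho=0$, and $\alpha(\xi,0)=0$.

The bracket of the two fields has only $\de_\xi$ components and lies in $\Pi$. It therefore vanishes:
$$\de_\rho\alpha=(\alpha\cdot\de_\xi)\beta-(\beta\cdot\de_\xi)\alpha .$$
Comparing the lowest powers of $\rho$ shows that $\alpha\equiv0$. So $x\in\Pi$, and the vectors $x,Sx,S^2x$ are linearly dependent on an open subset of $\C^n$. This is an algebraic condition, so it holds on $\R^n\setminus\{0\}$.

\medskip
\emph{Step 5. A non-focal critical point.}

Let $p$ be the restriction of $P$ to $\Sp^{n-1}$, and put $\gamma=n-2+k$. Then $\Delta p=-k\gamma p$ on the sphere. For $X,Y$ tangent to the unit sphere,
\begin{gather*}
S(x,x)=\gamma(\gamma+1)p,\qquad S(x,X)=-(\gamma+1)\li\nabla p,X\ri,\\
S(X,Y)=\nabla^2p(X,Y)-\gamma p\li X,Y\ri .
\end{gather*}
By Step 4, $\nabla p$ is an eigenvector of $\nabla^2p$ wherever it is nonzero. So the gradient lines of $p$ are great circles, and we can argue as in the theory of isoparametric hypersurfaces \cite{Mun}.

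Choose a real point where $\nabla p\neq0$ and $W\neq0$. Let $x(\theta)$ be the unit speed great circle through it in the direction of $\nabla p$, and put $t=x'(\theta)$. Now let $V$ denote the orthogonal complement of the plane of this circle. For small $\theta$, the shape operator $K$ of the level sets of $p$ acts on $V$ and satisfies $K'+K^2+1=0$. Its eigenvalues are thus $\cot(\theta-\theta_i)$. Writing $p(\theta)=p(x(\theta))$, we have $\nabla^2p=p''\,t\otimes t+p'K$, and so
\begin{equation}\label{e:ode}
p''+p'\sum_{i=1}^{n-2}\cot(\theta-\theta_i)+k\gamma\,p=0 .
\end{equation}
This equation and the formulas for $S$ continue analytically to all complex $\theta$ other than the poles of the cotangents.

The function $p(\theta)$ is a nonzero real trigonometric polynomial. Letting $\theta\to i\infty$ in (\ref{e:ode}) shows that its degree is $k$. Hence $p'$ has $2k$ zeros in $\C/2\pi\mathbb Z$, counted with multiplicity. There are at most $2(n-2)$ poles, and at each of them $p'$ vanishes to order at most one. Indeed, if the order were $N\geq2$, then by (\ref{e:ode}) $p$ would vanish to order exactly $N-1$, which is absurd. Since $k\geq n$ by (\ref{e:ineq}), $p'$ has a zero $\theta_*$ which is not a pole. By uniqueness for (\ref{e:ode}), $p(\theta_*)\neq0$.

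At $x(\theta_*)$, the tensor $S/(\gamma p)$ acts on $x$, $t$ and $V$ by the three distinct scalars
$$\gamma+1,\qquad -(k+1),\qquad -1 .$$
So for $\theta$ near $\theta_*$, the plane of the circle is spanned by eigenvectors of two simple eigenvalues. If $e$ is a unit eigenvector field for either one, the Bianchi identity gives
\begin{equation}\label{e:evol}
(\de_eW)(X,Y,\cdot,\cdot)=(\de_XW)(e,Y,\cdot,\cdot)-(\de_YW)(e,X,\cdot,\cdot)\qquad\text{on }e^\perp .
\end{equation}
Together with (\ref{e:deriv}) and the vanishing of the traces of $W$, this expresses all of $\de_eW$ linearly in terms of $W$. Hence $W(x(\theta))$ solves a regular linear differential equation near $\theta_*$. It is not identically zero, so $W\neq0$ at $x(\theta_*)$.

We now compute at this point. Let $e$ be the unit eigenvector field that equals $x$ there. For $X\perp x$ we have $(\de_XS)x=(\de_xS)X=-(n+k)SX$. It follows that $\de_Xe=\mathcal KX$, where
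\begin{equation}\label{e:kappa}
\mathcal K|_V=\mathrm{id},\qquad \mathcal Kt=\kappa t,\qquad \kappa=\frac{(n+k)(k+1)}{n+2k}.
\end{equation}
Since $\de_eW=-mW$ at our point, (\ref{e:evol}) and (\ref{e:deriv}) give, on $e^\perp$,
$$mW(X,Y,\cdot,\cdot)=W(\mathcal KX,Y,\cdot,\cdot)+W(X,\mathcal KY,\cdot,\cdot)-(\mathcal K\odot W_e)(X,Y,\cdot,\cdot).$$
Put $F=W_e|_V$ and $F'=W_t|_V$. Since $W$ is trace-free, $\tr F=\tr F'=-W_e(t,t)$. The last equation yields
\begin{equation}\label{e:F}
(m-2)\,W|_V=-F\odot\gd,\qquad (m-1-\kappa)F'=-\kappa F+(\tr F)\gd .
\end{equation}
Contracting the first of these gives
$$(m-2)(F+F')=(n-4)F+(\tr F)\gd .$$
Its trace is $(m-n+1)\tr F=0$. Thus $\tr F=0$ and $F'=-\frac{\ell+2}{m-2}F$.

By (\ref{e:even}) for $e$ and $t$, the tensor $W$ is determined by $F$, $F'$ and $W|_V$. So $F\neq0$, and the second equation in (\ref{e:F}) gives
$$\kappa=\frac{(n+\ell-1)(\ell+2)}{n+2\ell}.$$
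But the expression for $\kappa$ in (\ref{e:kappa}) increases with $k$, and $k\geq\ell+1$. Hence
$$\kappa\geq\frac{(n+\ell+1)(\ell+2)}{n+2\ell+2}>\frac{(n+\ell-1)(\ell+2)}{n+2\ell}.$$
This contradiction proves the proposition.
\end{proof}

\section{Proofs of Theorems~\ref{t:decay} and \ref{t:rigid}}\label{s:thm}

\begin{proof}[Proof of Theorem~\ref{t:decay}]
(a) The tensors $dR$, $dRc^\circ$ and $dW$ are all $\Oi(r^{-s-3})$. Since $R\to0$, integration from infinity gives $R=\Oi(r^{-s-2})$. Let $T$ be $Rc^\circ$ or $W$, with $N_0=n$ or $n+2$ accordingly. We claim that
\begin{equation}\label{e:claim}
T=\Oi(r^{-2}\phi_{s,N_0-2}).
\end{equation}

By Lemma~\ref{l:decay}, $T=\Oi(r^{-\beta})$ whenever $2<\beta\leq s+2$ and $\beta<N_0$. This proves (\ref{e:claim}) when $s+2<N_0$. In every case it shows that $Rm=\Oi(r^{-2-\tau})$ for some $0<\tau<1$. By Lemma~\ref{l:coord}, we may pass to a chart of order $\tau$.

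Suppose that $s+2\geq N_0$. Then $T=\Oi(r^{-N_0+\tau/2})$, and (\ref{e:weitz}) gives
$$\Delta_0T=\Oi(r^{-s-4})+\Oi(r^{-N_0-2-\tau/2}).$$
We apply Lemma~\ref{l:laplace} with $\alpha=N_0-\tau/2$. If $s+2=N_0$, we take $\beta=N_0$. No homogeneous term occurs, and $T=\Oi(r^{-N_0}\ln r)$. If $s+2>N_0$, we take $\beta$ slightly larger than $N_0$. Only a term of degree $-N_0$ can occur, and $T=\Oi(r^{-N_0})$.

This proves (\ref{e:claim}) and the two curvature estimates. They imply $Rm=\Oi(r^{-2}\phi_{s,n-2})$, and Lemma~\ref{l:coord} provides the chart.

(b) The hypothesis implies that of (a), so $W=\Oi(r^{-2}\phi_{s,n})$. The Ricci tensor satisfies the same bound by assumption. Lemma~\ref{l:coord} applies again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rigid}]
The scalar curvature is constant and tends to zero on the end, so $R\equiv0$. Thus $S=Rc$ is of Ricci type, and $dS=0$ and $dW=0$ on $M$.

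Differentiating $dS=0$ and using the Ricci identity gives (\ref{e:comm}) with $Rm$ in place of $W$. We have $Rm=W+\frac1{n-2}S\odot g$, and
$$(S\odot g)_{ijlp}S^p_k=S_{il}S_{jk}+g_{il}(S^2)_{jk}-S_{jl}S_{ik}-g_{jl}(S^2)_{ik}$$
has zero cyclic sum in $i,j,k$. So (\ref{e:comm}) holds on $M$.

By Theorem~\ref{t:decay}(a) with $s>n-2$, the end has a chart of order $n-2\geq2$. Suppose that neither $S$ nor $W$ vanishes identically. By Lemma~\ref{l:lead}, both have nonzero homogeneous leading terms, which solve the Euclidean equations. The leading term of (\ref{e:comm}) is the same equation for these two fields. This contradicts Proposition~\ref{p:flat}.
\end{proof}

\section{Proof of Corollary~\ref{c:complete}}\label{s:cor}

We use the Liouville theorem of Schoen-Yau \cite{SY}, whose remaining cases were settled by Lesourd-Unger-Yau \cite{LUY} and Chodosh-Li \cite{CL}. It states that a conformal immersion of a connected complete $n$-manifold with $R\geq0$ into $\Sp^n$, $n\geq3$, is injective, and that the complement of its image has zero Newtonian capacity.

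\begin{proof}[Proof of Corollary~\ref{c:complete}]
Since $g$ is not flat, Theorem~\ref{t:rigid} shows that exactly one of $W$ and $Rc$ vanishes identically. In any ALE chart, $r$ is comparable to the distance from a fixed point. So the existence of a chart of order $\tau$ implies $|Rm|=O(r^{-2-\tau})$ in every chart.

(a) Suppose $W\equiv0$. By the Liouville theorem, the developing map $\Phi$ embeds the universal cover of $M$ conformally in $\Sp^n$. Let $\mathcal E$ be a component of the preimage of an end. It is a finite cover of that end, and we denote its coordinate spheres by $\Sigma_r$.

Since $\Phi$ is injective and conformal, $\int_{\mathcal E}|d\Phi|^n<\infty$. So there are radii $r_i\to\infty$ with $r_i\int_{\Sigma_{r_i}}|d\Phi|^n\to0$. By Morrey's inequality on $\Sigma_{r_i}$, the diameter of $\Phi(\Sigma_{r_i})$ tends to zero. This hypersurface separates the images of $\mathcal E\cap\{r<r_i\}$ and $\mathcal E\cap\{r>r_i\}$. The first image contains a fixed open set, so the second shrinks to a point. Hence $\Phi(\mathcal E)$ is a punctured neighborhood of that point.

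Send the point to infinity by stereographic projection. The universal cover becomes $\R^n\setminus\Lambda$, where $\Lambda$ is compact and has zero capacity. The metric is $U^{\frac4{n-2}}\gd$, and $U>0$ is harmonic because $R=0$. Therefore $U$ extends to a positive superharmonic function on $\R^n$. By the Riesz representation,
$$U(x)=U_\infty+\int_\Lambda|x-y|^{2-n}\,d\mu(y),\qquad U_\infty\geq0,\quad\mu\geq0 .$$
Completeness forces $U_\infty>0$, and after a dilation $U_\infty=1$. Since $g$ is not flat, $A=\mu(\Lambda)>0$.

The deck transformations that preserve $\mathcal E$ form a finite group of M\"obius maps fixing infinity. After a translation they lie in $O(n)$, so we obtain the required chart. The mass is a positive multiple of $A$. The norm $|Rc|$ is asymptotic to a positive multiple of $Ar^{-n}$, so the optimal order is $n-2$.

(b) Suppose $Rc\equiv0$. If there were two ends, the Cheeger-Gromoll splitting theorem would give linear volume growth, which is impossible. By Lemmas~\ref{l:lead} and \ref{l:homog}, $Rm=W$ has a nonzero leading term of degree $-n-\ell$, for an integer $\ell\geq2$. Lemma~\ref{l:coord} gives a chart of order $n+\ell-2\geq n$, and no chart has larger order. The ADM integrals tend to zero in this chart, so the mass vanishes.
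\end{proof}

\end{document}
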